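\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\h}{\mathfrak h}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ve}{\varepsilon}
\newcommand{\md}{\text{-}\mathrm{mod}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Blocks of the principal $W$-algebra]{Blocks of the principal $W$-algebra for the superalgebra $Q(n)$ and of the super Yangian $YQ(1)$}
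\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the category of all finite-dimensional modules over the principal $W$-algebra of $Q(n)$. We compute the extensions between simple modules, present every block by a graded quiver with relations, and classify the blocks up to equivalence. A conjecture of Poletaeva and Serganova turns out to be false as stated and true in a corrected form. We also find the blocks of the super Yangian $YQ(1)$ and show that there are exactly two of them up to equivalence.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Kostant \cite{Ko}, the principal $W$-algebra of a semisimple Lie algebra is a polynomial ring, so each of its blocks has one simple module. Principal $W$-algebras of Lie superalgebras are usually not commutative, and their blocks can have infinitely many simple modules. For $\mathfrak{gl}(m|n)$ the simple modules and the relation to blocks of the category $\mathcal O$ were studied by Brown, Brundan and Goodwin \cite{BBG,BG}. Chen and Wang \cite{CW} recently described blocks of Whittaker categories for basic classical Lie superalgebras. For $Q(n)$, Chen and Cheng \cite{CC} related Whittaker modules to the category $\mathcal O$ of finite $W$-algebras.

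Let $W^n$ be the principal $W$-algebra of $Q(n)$. Poletaeva and Serganova \cite{PS} classified the simple finite-dimensional modules over $W^n$ and over Nazarov's super Yangian $YQ(1)$ \cite{N}. They attached to a central character $\chi$ its core, a sequence of some length $m\le n$. They conjectured that a tensor product functor $\Phi$ identifies the $W^{n-m}$-modules with trivial generalized central character and the $W^n$-modules with generalized central character $\chi$ \cite[Conjecture 4.15]{PS}. Later Poletaeva \cite{P} found the extensions between one-dimensional modules, the blocks of $W^2$, and the extensions for non-trivial central characters in certain cases.

In this paper we extend the classification from simple modules to the whole category, for all $n$ and $\chi$. The main step is an isomorphism of superalgebras
\[
W^n[D_m^{-1}]\simeq W^{n-m}\otimes W^m[D_m^{-1}],
\]
where $D_m$ is an explicit central element (Theorem \ref{split}). From it we obtain all extensions between simple modules and all blocks (Theorem \ref{ext} and Corollary \ref{blocks}). Each block is the category of nilpotent modules over an explicit graded algebra (Theorem \ref{main}), and we determine exactly which blocks are equivalent (Theorem \ref{types}).

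The conjecture fails for every $m>0$, for two reasons. First, the core has $m$ deformation parameters which $\Phi$ does not see. Second, on some blocks $\Phi$ splits non-split extensions. Theorem \ref{phi} lists these blocks and shows that on all the others the deformed functor is an equivalence. Our isomorphism gives a different functor, which is an equivalence on every block (Theorem \ref{reduction}).

We then turn to $YQ(1)$, for which the same decomposition holds. We find its blocks and prove that the equivalence class of a block depends only on the parity of $m$ (Theorem \ref{yangian}).

Several of our tools are borrowed. The lift of the Cayley transform to a Clifford algebra goes back to Lipschitz, and the splitting of a cyclic quadratic space is the familiar truncation of a Jacobi matrix. The passage to graded algebras through generalized eigenspaces is modelled on \cite{BK,KKT}; the three types of quivers which we meet also occur for the Hecke--Clifford algebras in \cite{KKT}.

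\section{Notations and preliminary results}

All algebras are complex superalgebras, $[\,,]$ is the supercommutator and $\N=\{0,1,\dots\}$. Modules are $\Z_2$-graded and finite-dimensional, and morphisms are even. A \emph{block} is a minimal non-zero direct summand of a module category which is stable under the parity switch $\Pi$. Equivalences are assumed to be $\C$-linear and to commute with $\Pi$. We write $\Cl_m$ for the Clifford superalgebra of a non-degenerate form on $\C^m$.

Let $\h$ be the Cartan subalgebra of $Q(n)$. The algebra $U(\h)$ has odd generators $\xi_1,\dots,\xi_n$ with $\xi_i\xi_j=-\xi_j\xi_i$ for $i\neq j$. Put $x_i=\xi_i^2$, and let $\sigma_r$ be the elementary symmetric polynomials in the $x_i$. By \cite{PS1,PS2}, $W^n$ is the subalgebra of $U(\h)$ generated by the even and odd parts $u_r(0)$, $u_r(1)$ of
\[
u_r=\sum_{i_1<\dots<i_r}(x_{i_1}+(-1)^{r-1}\xi_{i_1})\cdots(x_{i_{r-1}}-\xi_{i_{r-1}})(x_{i_r}+\xi_{i_r}).
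\]
Its center $Z^n$ is generated by the power sums of odd degree in the $x_i$. We put $u_0=1$ and $W^0=\C$. By \cite[Lemma 3.3]{PS} we have $W^{l+m}\subset W^l\otimes W^m$, and
\begin{equation}\label{coproduct}
u_r(d)=\sum_{e+e'=d}\ \sum_{i+j=r}(-1)^{ej}u_i(e)\otimes u_j(e'),\qquad d,e,e'\in\Z_2.
\end{equation}

Set $A_j=u_{2j}(0)$ and $A(\tau)=\sum_{j\geq0}A_j\tau^j$, so that $A_1=\sigma_2-\sum_{i<j}\xi_i\xi_j$. The $\C[x_1,\dots,x_n]$-span of the $\xi_i$ carries the symmetric form $(y,y')=\frac12[y,y']$ and the skew-symmetric operator
\[
T=-\tfrac12\ad A_1,\qquad T\xi_j=x_j\Big(\sum_{i<j}\xi_i-\sum_{i>j}\xi_i\Big).
\]
Let $\phi_0=\sum\xi_i$ and $\phi_i=T^i\phi_0$. For $f\in\C[v]$ put
\[
\eta(f)=f(T)\phi_0,\qquad z(f)=(\phi_0,\eta(f)),\qquad z_{2i}=z(v^{2i}),\qquad f^*(v)=f(-v).
\]
Then $(\eta(f),\eta(g))=z(f^*g)$, and $z$ vanishes on odd polynomials. The next lemma is a form of \cite[Corollary 5.5]{PS}.

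\begin{lemma}\label{series}
Let $E(u)=\det(u-T)$ and $\mathbf z(u)=\sum_i z_{2i}u^{-2i-1}$. Then
\[
E(u)(1\pm\mathbf z(u))=\prod_i(u\pm x_i).
\]
In particular, $E(u)=\sum_j\sigma_{2j}u^{n-2j}$ and $E(u)\mathbf z(u)=\sum_j\sigma_{2j+1}u^{n-2j-1}$.
\end{lemma}

\begin{proof}
The left side is the characteristic polynomial of the operator $y\mapsto Ty\mp(\phi_0,y)\phi_0$. This operator is triangular in the basis $\xi_i$, with diagonal entries $\mp x_i$.
\end{proof}

Taking the logarithm of $(1+\mathbf z)/(1-\mathbf z)$, we see that $z_0,z_2,\dots,z_{2j}$ generate the same algebra as the power sums of degrees $1,3,\dots,2j+1$. Hence the $z_{2i}$ generate $Z^n$, and $z_0,z_2,\dots,z_{2n-2}$ are algebraically independent.

A \emph{core} of length $m$ is a sequence $\lambda=(\lambda_1,\dots,\lambda_m)$, considered up to order, with $\lambda_i+\lambda_j\neq0$ for all $i,j$. The simple $U(\h)$-module $V(\lambda)$ on which $x_i=\lambda_i$ remains simple over $W^m$. Every central character $\chi$ of a simple $W^n$-module has a unique core $\lambda$, of length $m\le n$, such that $z(f)$ acts on $V(\lambda)$ by $\chi(z(f))$ for all $f$. For these facts see \cite[Theorem 4.2 and Section 4.7]{PS}. We denote by $W^\chi\md$ the category of $W^n$-modules with generalized central character $\chi$, and by $\cP^l$ the category of $W^l$-modules on which all $z(f)$ are nilpotent.

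Finally, let
\[
D_m=\det\big((\phi_i,\phi_j)\big)_{0\le i,j<m},\qquad D_0=1.
\]
This is a polynomial in $z_0,\dots,z_{2m-2}$ which does not depend on $n$. In $W^m$ it is a non-zero multiple of $x_1\cdots x_m\prod_{i<j}(x_i+x_j)^2$ by \cite[Lemma 3.2]{PS}. Thus $\chi(D_m)\ne0$ if the core of $\chi$ has length $m$.

\section{The structure of the $W$-algebra and its localizations}

Let $V$ be a free module of finite rank over a commutative $\C$-algebra, with a symmetric form. Let $\Cl(V)$ be its Clifford algebra, $y^2=(y,y)$, and let $q:\Lambda V\to\Cl(V)$ be the antisymmetrization map (see \cite{Me}). If $\iota_y$ denotes contraction with $y\in V$, then for even $s\in\Lambda V$
\[
y\,q(s)=q(y\wedge s+\iota_ys),\qquad q(s)\,y=q(y\wedge s-\iota_ys).
\]
A bivector $\omega\in\Lambda^2V$ defines the skew-symmetric operator $Ty=-\iota_y\omega$. If the Gram determinant is invertible, every skew-symmetric operator comes from a unique bivector. Put $G(a)=q(e^{a\omega})$, where $a$ is a formal variable. Since $\iota_ye^{a\omega}=-aTy\wedge e^{a\omega}$, we get
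\begin{equation}\label{cayley}
q(y\wedge e^{a\omega})=\big((1-aT)^{-1}y\big)\,G(a)=G(a)\,\big((1+aT)^{-1}y\big).
\end{equation}
The operator $T$ of Section 2 corresponds to $\omega=\sum_{i<j}\xi_i\wedge\xi_j$. From now on
\[
b=-\frac a{1-a},\qquad \tau=\frac{a^2}{1-a},\qquad\text{so that}\qquad a+b=ab=-\tau .
\]

\begin{lemma}\label{spinor}
We have $A(\tau)=G(a)G(b)$. The algebra $W^n$ is generated by $\phi_0$ and the $A_j$, and all $u_r(1)$ and $u_{2j+1}(0)$ lie in the ideal generated by $\phi_0$.
\end{lemma}

\begin{proof}
Let $\xi_I$ be the increasing product of the $\xi_i$, $i\in I$. A skew-symmetric matrix of even size with ones above the diagonal has Pfaffian $1$. Therefore
\[
G_0(a):=G(a)=\sum_{|I|=2j}a^j\xi_I,\qquad G_1(a):=q(\phi_0\wedge e^{a\omega})=\sum_{|I|=2j+1}a^j\xi_I .
\]
Put $G_{de}=G_d(a)G_e(b)$, $B=\sum u_{2j+1}(0)\tau^j$, $\alpha=\sum u_{2j}(1)\tau^j$ and $\beta=\sum u_{2j+1}(1)\tau^j$. We claim that
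\[
A=G_{00},\qquad B=G_{11},\qquad \alpha=G_{01}-G_{10},\qquad -\tau\beta=aG_{10}+bG_{01}.
\]
This is clear for $n=0$. Adjoin a last generator $\xi$ with $\xi^2=x$. Then $u_r$ increases by $(u_{r-1}(0)-u_{r-1}(1))(x+\xi)$, while $G_0(a)$ increases by $aG_1(a)\xi$ and $G_1(a)$ by $G_0(a)\xi$. So the increments are
\begin{align*}
A&:\ \tau xB-\tau\beta\xi, & G_{00}&:\ (aG_{10}+bG_{01})\xi-abxG_{11},\\
B&:\ xA-\alpha\xi, & G_{11}&:\ (G_{10}-G_{01})\xi+xG_{00},\\
\alpha&:\ \tau B\xi-\tau x\beta, & G_{01}&:\ (G_{00}-aG_{11})\xi+axG_{10},\\
\beta&:\ A\xi-x\alpha, & G_{10}&:\ (G_{00}+bG_{11})\xi-bxG_{01}.
\end{align*}
As $a+b=ab=-\tau$, the claim follows by induction. Now \eqref{cayley} gives
\[
G_{10}=\eta\big(\tfrac1{1-av}\big)A,\qquad G_{01}=A\,\eta\big(\tfrac1{1+bv}\big),\qquad G_{11}=\eta\big(\tfrac1{1-av}\big)A\,\eta\big(\tfrac1{1+bv}\big).
\]
Every $\eta(f)$ is obtained from $\phi_0$ by commutators with $A_1$, whence the remaining assertions.
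\end{proof}

Put $\rho_\pm=v(v\pm1)$. Let $\mathcal Y$ be the superalgebra with even generators $A_j$ $(j\geq1)$, $z(f)$ and odd generators $\eta(f)$, depending linearly on $f\in\C[v]$, and relations
\begin{gather}
[A_i,A_j]=0,\qquad [\eta(f),\eta(g)]=2z(f^*g),\qquad z(f)\text{ is central},\label{rel1}\\
A(\tau)\,\eta\big((1-\tau\rho_-)f\big)=\eta\big((1-\tau\rho_+)f\big)\,A(\tau),\label{rel2}
\end{gather}
where $A_0=1$. Relation \eqref{rel2} is the generating series form of the recursion in \cite[Lemma 5.10]{PS}. Replacing $f$ in it by $f/(1-\tau\rho_-)$ we obtain
\begin{equation}\label{theta}
[A_{j+1},\eta(f)]=-2\Theta_j(vf),\qquad\text{where}\quad\Theta_j(f)=\sum_{i=0}^j\eta(\rho_-^{j-i}f)A_i .
\end{equation}

\begin{proposition}\label{presentation}
Let $n=2k+\ve$ with $\ve\in\{0,1\}$. Then $W^n$ is the quotient of $\mathcal Y$ by the relations
\begin{equation}\label{rel3}
A_j=0\quad(j>k),\qquad \Theta_k(v^\ve f)=0\quad(f\in\C[v]).
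\end{equation}
Every finite-dimensional subspace of $\mathcal Y$ embeds in $W^n$ for all large $n$.
\end{proposition}

\begin{proof}
We first check the relations in $W^n$. By \eqref{cayley}, conjugation by $G(a)$ is induced by the isometry $(1+aT)/(1-aT)$. This isometry commutes with $T$, so it fixes $\omega$. Hence the coefficients of $G(a)$ commute, and so do the $A_j$. Conjugation by $A(\tau)=G(a)G(b)$ is induced by
\[
\frac{(1+aT)(1+bT)}{(1-aT)(1-bT)}=\frac{1-\tau T(T+1)}{1-\tau T(T-1)},
\]
which gives \eqref{rel2}. Clearly $A_j=0$ for $j>k$, so $\Theta_k(vf)=0$ by \eqref{theta}. If $n$ is even, then $E(0)=\sigma_n\neq0$. The Cayley--Hamilton identity expresses $\sigma_n\Theta_k(f)$ through the $\Theta_k(v^if)$ with $i>0$, and so $\Theta_k(f)=0$.

Filter $\mathcal Y$ by $\deg A_j=2j$ and $\deg\eta(v^i)=\deg z(v^i)=i+1$. By \eqref{rel1} and \eqref{theta} the associated graded algebra is supercommutative. For $r\geq\ve$, the relation $\Theta_k(v^r)=0$ expresses $\eta(v^{2k+r})$ through generators of smaller degree, without raising the total degree. Its bracket with $\eta(1)$ does the same for $z(v^{2k+r})$. Therefore the quotient by \eqref{rel3} is spanned by the ordered monomials in $A_j$ $(2j\le n)$, $z_{2i}$ $(2i<n)$ and $\eta(v^i)$ $(i<n)$, with no odd generator repeated.

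Grade $U(\h)$ by $\deg\xi_i=1$. The leading terms of these generators are $\sigma_{2j}$, $z_{2i}$ and $\phi_i$. The $n$ even ones generate $\C[\sigma_1,\dots,\sigma_n]$ by Lemma \ref{series}, so they are algebraically independent. The increasing products of $\phi_0,\dots,\phi_{n-1}$ are linearly independent over $\C[x_1,\dots,x_n]$, since $D_n\neq0$. Hence our monomials are linearly independent in $W^n$. This proves the first assertion. The second follows because the ordered monomials in all the generators span $\mathcal Y$.
\end{proof}

Put $\mathbf C_m=W^m[D_m^{-1}]$ and $R_m=\C[z_0,z_2,\dots,z_{2m-2}][D_m^{-1}]$.

\begin{lemma}\label{universal}
\begin{enumerate}
\item $\mathbf C_m$ is the Clifford algebra of the free $R_m$-module with basis $\phi_0,\dots,\phi_{m-1}$, and $R_m=Z^m[D_m^{-1}]$.
\item Let $V$ be an $m$-dimensional space over a field $K\supset\C$, with a non-degenerate symmetric form, a skew-symmetric operator $T$ and a cyclic vector $\phi$. Assume that the moments $(\phi,T^{2i}\phi)$, $0\le i<m$, are algebraically independent over $\C$. Then there is an embedding $\mathbf C_m\to\Cl(V)$ with $\eta(f)\mapsto f(T)\phi$ and $A(\tau)\mapsto G(a)G(b)$.
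\end{enumerate}
\end{lemma}

\begin{proof}
For $i,j<m$, each of $(\phi_i,\phi_j)$ and $(\phi_i,T\phi_j)$ equals $0$ or $\pm z_{2r}$ with $r<m$. So the $R_m$-span $V_0$ of $\phi_0,\dots,\phi_{m-1}$ is $T$-stable, all $z(f)$ lie in $R_m$, and $\omega\in\Lambda^2V_0$. By Lemma \ref{spinor}, $\Cl(V_0)$ contains $W^m$. This proves (1). The same two matrices show that $(V,T,\phi)$ is obtained from $(V_0,T,\phi_0)$ by extension of scalars along an embedding $R_m\to K$, which proves (2).
\end{proof}

Let $E_m\in R_m[v]$ be the characteristic polynomial of $T$ for $W^m$. For $n\geq m$ we also regard $R_m$ as a subring of $Z^n[D_m^{-1}]$.

\begin{theorem}\label{split}
For $n=l+m$ there is an $R_m$-linear isomorphism of superalgebras
\[
\psi:W^n[D_m^{-1}]\longrightarrow W^l\otimes\mathbf C_m
\]
with the following properties:
\begin{enumerate}
\item $\psi(Z^n[D_m^{-1}])=Z^l\otimes R_m$;
\item $\psi(E_m(T)\phi_0)=\phi_0\otimes1$;
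\item $\psi(A(\tau))\equiv A(\tau)\otimes A(\tau)$ and $\psi(\eta(f))\equiv1\otimes\eta(f)$ modulo the ideal generated by $\phi_0\otimes1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $l,m>0$. Let $K$ be the fraction field of $R_n$ and let $V$ be the $K$-span of $\phi_0,\dots,\phi_{n-1}$. Then $W^n[D_m^{-1}]\subset\Cl(V)$. We will embed $W^l\otimes\mathbf C_m$ in $\Cl(V)$ with the same image.

Let $V'$ be the span of $\phi_0,\dots,\phi_{m-1}$ and $V''$ its orthogonal complement. Denote the projections by $\pi',\pi''$, and put $T'=\pi'T|_{V'}$, $T''=\pi''T|_{V''}$ and $\phi''=\pi''\phi_m$. Define $p\in V'$ by $(p,\phi_i)=\delta_{i,m-1}$ for $i<m$; its coordinates lie in $R_m$. Then
\begin{equation}\label{coupling}
Ty=T'y+(p,y)\phi''\quad(y\in V'),\qquad Ty=T''y-(\phi'',y)p\quad(y\in V'').
\end{equation}
The first formula is checked on the basis, and the second follows by skew-symmetry.

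We have $(T')^i\phi_0=\phi_i$ for $i<m$, and $(T'')^i\phi''$ equals $\phi_{m+i}$ plus a combination of the preceding $\phi_j$. Thus $\phi_0$ and $\phi''$ are cyclic vectors of $V'$ and $V''$. Consider the $m$ moments of $V'$, which are $z_0,\dots,z_{2m-2}$, and the $l$ moments of $V''$. By \eqref{coupling}, the field they generate contains the entries of the Gram matrix and of the matrix of $T$ in the union of the two cyclic bases. So it contains all $z_{2i}$ and equals $K$. As $K$ has transcendence degree $n$, these $n$ moments are algebraically independent. Lemma \ref{universal} now gives a homomorphism
\[
\mathbf C_l\otimes\mathbf C_m\longrightarrow\Cl(V'')\otimes_K\Cl(V')=\Cl(V).
\]
It is injective, since it embeds $R_l\otimes R_m$ in $K$ and takes a basis over this ring to a basis over $K$. Denote by $\eta',z',A'$ the images of the generators of $W^m$, and by $\eta'',z'',A''$ those of $W^l$.

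We compare the odd generators and the centers first. The $Z^n[D_m^{-1}]$-span of all $\phi_i$ is stable under $T$, $\pi'$ and $\pi''$. So it contains all $\eta'(f)$ and $\eta''(f)$, and therefore $z''(f)\in Z^n[D_m^{-1}]$. Conversely, the $Z^l\otimes R_m$-span of all $\eta'(f)$ and $\eta''(f)$ is $T$-stable by \eqref{coupling}. So it contains all $\eta(f)$, and therefore $z(f)\in Z^l\otimes R_m$. Hence the two rings coincide, and so do the two spans. Let $\mathcal C$ be the subalgebra which they generate. Then $W^n[D_m^{-1}]$ is generated by $\mathcal C$ and the $A_j$, while $W^l\otimes\mathbf C_m$ is generated by $\mathcal C$ and the $A_j''$.

By \eqref{coupling}, the bivectors of $T,T',T''$ are related by $\omega=\omega'+\omega''+\phi''\wedge p$. Hence
\[
e^{a\omega}=e^{a\omega''}\wedge e^{a\omega'}+a\,(\phi''\wedge e^{a\omega''})\wedge(p\wedge e^{a\omega'}).
\]
Apply $q$, using $V'\perp V''$. Use the first equality of \eqref{cayley} for $G(a)$ and the second for $G(b)$. Multiplying the results, we obtain
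\begin{equation}\label{factor}
A(\tau)=\Big(1+a\,\frac1{1-aT''}\phi''\cdot\frac1{1-aT'}p\Big)\,A''(\tau)A'(\tau)\,\Big(1+b\,\frac1{1+bT''}\phi''\cdot\frac1{1+bT'}p\Big).
\end{equation}
The two outer factors lie in the group $1+a\,\mathcal C[[a]]$, and so does $A'(\tau)$ by Lemma \ref{universal}(1). Therefore the $A_j$ and the $A_j''$ generate the same algebra over $\mathcal C$. This gives $\psi$ and proves (1).

Since $E_m(T')=0$, we have $E_m(T)\phi_0=\phi_m-(T')^m\phi_0=\phi''$, which is (2). The ideal generated by $\phi''$ contains all $\eta''(f)$ and $z''(f)$, so (3) follows from \eqref{coupling} and \eqref{factor}.
\end{proof}

\section{Blocks of \texorpdfstring{$W^n$}{W}}

Throughout this section $\chi$ is a central character of $W^n$ with core $\lambda$ of length $m$. We write
\[
l=n-m=2k+\ve,\qquad \ve\in\{0,1\},
\]
and let $\bar m\in\{0,1\}$ be the parity of $m$.

\subsection{Reduction to the trivial central character}
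Let $\cD$ be the category of $W^l\otimes W^m$-modules which lie in $\cP^l$ over the first factor and have the generalized central character of $V(\lambda)$ over the second. The element $1\otimes D_m$ is invertible on such modules, so we can pull them back along $\psi$. Denote this functor by $\Psi$.

\begin{theorem}\label{reduction}
The functor $\Psi:\cD\to W^\chi\md$ is an equivalence. Both categories are equivalent to the category of modules over
\[
W^l\otimes\C[\zeta_1,\dots,\zeta_m]\otimes\Cl_{\bar m}
\]
on which all $z(f)$ and the even variables $\zeta_i$ are nilpotent. Here $\zeta_i$ corresponds to $z_{2i-2}-\chi(z_{2i-2})$.

In particular, for even $m$ the functor $M\mapsto\Psi(M\otimes V(\lambda))$ identifies $\cP^l$ with the full subcategory of $W^\chi\md$ on which $z_0,z_2,\dots,z_{2m-2}$ act by scalars.
\end{theorem}

\begin{proof}
The element $D_m$ is invertible on every object of $W^\chi\md$. By Theorem \ref{split}(3), $\Psi(\C\otimes V(\lambda))$ has central character $\chi$. So the isomorphism of Theorem \ref{split}(1) matches the characters which define the two categories, and $\Psi$ is an equivalence.

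The completion of $R_m$ at $\chi$ is $\C[[\zeta_1,\dots,\zeta_m]]$. Over this ring a symmetric form with invertible determinant has an orthonormal basis. By Lemma \ref{universal}(1), the completion of $\mathbf C_m$ is $\C[[\zeta_1,\dots,\zeta_m]]\otimes\Cl_m$. It remains to recall that $\Cl_m$ is the tensor product of $\Cl_{\bar m}$ and the endomorphism algebra of a superspace.
\end{proof}

The inclusion $W^n\subset W^l\otimes W^m$ gives a second functor $\Res$ on $\cD$. Let $\cD^0\subset\cD$ be the full subcategory of modules killed by $\phi_0\otimes1$.

\begin{lemma}\label{agree}
The functors $\Psi$ and $\Res$ coincide on $\cD^0$.
\end{lemma}

\begin{proof}
By \eqref{coproduct} and Lemma \ref{spinor}, $A(\tau)$ and $\phi_0$ act on the restriction of an object of $\cD^0$ as $A(\tau)\otimes A(\tau)$ and $1\otimes\phi_0$. Compare with Theorem \ref{split}(3).
\end{proof}

\subsection{Extensions between simple modules}
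Let $\cQ$ be the quiver with vertex set $\C$ and, for every $c\in\C$, an arrow
\[
c:\ \rho_-(c)=c(c-1)\longrightarrow\rho_+(c)=c(c+1).
\]
The arrows $c$ and $-c$ are opposite, and $0$ is the only loop. The letters $\mu,\nu$ will denote multisets of $k$ vertices, and $\nu_i$ is the multiplicity of $i$ in $\nu$. We write $\nu\xrightarrow{c}\mu$ if $\mu$ is obtained from $\nu$ by replacing one element $\rho_-(c)$ by $\rho_+(c)$. Thus $\nu\xrightarrow{0}\nu$ means that $0\in\nu$.

Let $\Gamma_\nu$ be the $(1|0)$-dimensional $W^l$-module on which $A(\tau)$ acts by $\nu(\tau)=\prod_{i\in\nu}(1-i\tau)$. On a simple object of $\cP^l$ the $\eta(f)$ anticommute and have square zero. Their common kernel is therefore non-zero, and it is a submodule by \eqref{theta}. So the simple objects of $\cP^l$ are the $\Gamma_\nu$ and $\Pi\Gamma_\nu$. Those of $W^\chi\md$ are, up to parity,
\[
S_\nu=\Psi(\Gamma_\nu\otimes V(\lambda)).
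\]
By Lemma \ref{agree}, $S_\nu$ is the module $S(\mathbf t,\lambda)$ of \cite[Theorem 4.7]{PS}, where the $-t_j$ are the non-zero elements of $\nu$.

Put $d(\nu,\mu)=1$ if $\nu\xrightarrow{c}\mu$ for some $c$, or if $\mu=\nu$ and $\ve=1$. Put $d(\nu,\mu)=0$ otherwise. The case $m=0$ of the following theorem concerns one-dimensional modules, which were treated in \cite{P}.

\begin{theorem}\label{ext}
If $m$ is even, then
\[
\dim\Ext^1(S_\nu,S_\mu)=(k+m)\delta_{\nu\mu},\qquad\dim\Ext^1(S_\nu,\Pi S_\mu)=d(\nu,\mu).
\]
If $m$ is odd, then $S_\mu\simeq\Pi S_\mu$ and $\dim\Ext^1(S_\nu,S_\mu)=(k+m)\delta_{\nu\mu}+d(\nu,\mu)$.
\end{theorem}

\begin{proof}
We use Theorem \ref{reduction}. For odd $m$, Frobenius reciprocity gives
\[
\Ext^1(\Gamma_\nu\otimes\Cl_1,\Gamma_\mu\otimes\Cl_1)=\Ext^1(\Gamma_\nu,\Gamma_\mu\oplus\Pi\Gamma_\mu).
\]
So in both cases it suffices to compute over $W^l\otimes\C[\zeta_1,\dots,\zeta_m]$.

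An extension of $\Gamma_\nu$ by $\Gamma_\mu$ is purely even. By Proposition \ref{presentation} it is the same as an extension over the polynomial ring in $A_1,\dots,A_k,\zeta_1,\dots,\zeta_m$. This gives the first formula.

An extension of $\Gamma_\nu$ by $\Pi\Gamma_\mu$ has an even basis vector $e$ and an odd basis vector $e'$. The $z(f)$ and $\zeta_i$ act by zero, and the class of the extension is the functional $\ell$ defined by $\eta(f)e=\ell(f)e'$. Relation \eqref{rel2} reads
\[
\mu(\tau)\,\ell\big((1-\tau\rho_-)f\big)=\nu(\tau)\,\ell\big((1-\tau\rho_+)f\big).
\]
The coefficient of $\tau$ gives $\ell(vf)=c\,\ell(f)$, where $2c=\sum_{i\in\mu}i-\sum_{i\in\nu}i$. Hence $\ell$ is a multiple of evaluation at $c$. For $\ell\ne0$ the relation becomes the equality of multisets
\begin{equation}\label{move}
\mu+\{\rho_-(c)\}=\nu+\{\rho_+(c)\},
\end{equation}
and \eqref{rel3} becomes $c^\ve\prod_{i\in\nu}(\rho_-(c)-i)=0$. For $c\neq0$ these conditions mean $\nu\xrightarrow{c}\mu$. For $c=0$ they mean that $\mu=\nu$ and that $\ve=1$ or $0\in\nu$.
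\end{proof}

We denote by $K_{\nu,c}\in\cP^l$ the non-split $(1|1)$-dimensional module found in this proof.

The connected component of $\cQ$ containing an arrow $c$ has the set of arrows $\pm c+\Z$. It is a chain, in which neighbouring vertices are joined by two opposite arrows. There are three types.
\begin{itemize}
\item Type $A$, $c\notin\frac12\Z$. The chain is infinite in both directions.
\item Type $B$, $c\in\Z$. The chain begins at the vertex $0$, which carries the loop.
\item Type $C$, $c\in\frac12+\Z$. The chain begins at the vertex $-\frac14$.
\end{itemize}
Theorem \ref{ext} immediately gives the blocks.

\begin{corollary}\label{blocks}
The blocks of $W^\chi\md$ are indexed by the $\N$-valued functions $\kappa$ on the set of components of $\cQ$ with $\sum_X\kappa(X)=k$. The module $S_\nu$ lies in the block $\kappa$ if and only if $\nu$ has $\kappa(X)$ elements in each component $X$.
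\end{corollary}

\subsection{The algebra of a block}
To every arrow $c$ we attach monomials $w_c^-,w_c^+\in\C[y]$. We put $w_c^\pm=y^2$ if $\rho_\pm(c)=-\frac14$, we put $w_0^-=-y$, and $w_c^\pm=y$ in all other cases. For a vertex $i$ let $L_{c,i}^\pm(w)=w-w_c^\pm$ if $i=\rho_\pm(c)$, and $L^\pm_{c,i}(w)=1$ otherwise.

Let $X$ be a union of components of $\cQ$. We define a locally unital superalgebra $\cH(X,k,\ve)$. It has orthogonal idempotents $1_\nu$, where $\nu$ is a multiset of $k$ vertices of $X$, and the following generators:
\begin{itemize}
\item even elements $P_{i,r}1_\nu=1_\nu P_{i,r}$ for $1\le r\le\nu_i$;
\item odd elements $\eta_c(f)1_\nu=1_\mu\eta_c(f)$, linear in $f\in\C[y]$, whenever $c$ is an arrow of $X$ and \eqref{move} holds.
\end{itemize}
We put $\eta_c(f)1_\nu=0$ if there is no such $\mu$. We also put $P_{i,0}=1$ and $P_i(w)1_\nu=\sum_{r=0}^{\nu_i}P_{i,r}w^{\nu_i-r}1_\nu$. The following relations are imposed on every $1_\nu$.
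\begin{enumerate}
\item[(H1)] The $P_{i,r}$ commute.
\item[(H2)] $P_i(w)\,\eta_c\big(L^-_{c,i}(w)f\big)=\eta_c\big(L^+_{c,i}(w)f\big)\,P_i(w)$.
\item[(H3)] $[\eta_{c'}(f),\eta_c(g)]=\delta_{c',-c}\,[\eta_{-c}(1),\eta_c(\tilde fg)]$, and this element commutes with all generators. Here $\tilde f=f$ if $c\neq0$, and $\tilde f(y)=f(-y)$ if $c=0$.
\item[(H4)] If $\ve=0$ and $X$ contains the loop, then $\sum_{r=0}^{\nu_0}\eta_0\big((-y)^{\nu_0-r}f\big)P_{0,r}1_\nu=0$.
\end{enumerate}
The relations are homogeneous for the grading in which $\deg\eta_c(y^r)=r+1$, $\deg P_{i,r}=r$ for $i\neq-\frac14$, and $\deg P_{-1/4,r}=2r$. A module $M=\bigoplus1_\nu M$, not necessarily $\Z$-graded, is \emph{nilpotent} if it is killed by all elements of sufficiently large degree.

For connected $X$ the presentation depends on $X$ only through its type, and $\ve$ matters only in type $B$. We denote these algebras by $\cH^A_k$, $\cH^B_{2k+\ve}$ and $\cH^C_k$.

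\begin{example}
We have $\cH^A_0=\cH^B_0=\cH^C_0=\C$, and $\cH_1^B$ is freely generated by the odd element $\eta_0(1)$. The algebra $\cH_1^A$ is the tensor product of $\C[y]$ and the path algebra of a component of type $A$, in which the composite of two consecutive arrows with the same direction is set equal to zero.
\end{example}

Let $k_B,k_C$ be the values of $\kappa$ on the components of types $B$ and $C$. Let $k_1\geq\dots\geq k_s$ be its non-zero values on the components of type $A$.

\begin{theorem}\label{main}
The block $\kappa$ of $W^\chi\md$ is equivalent to the category of nilpotent modules over
\begin{equation}\label{algebra}
\cH^B_{2k_B+\ve}\otimes\cH^C_{k_C}\otimes\cH^A_{k_1}\otimes\dots\otimes\cH^A_{k_s}\otimes\C[\zeta_1,\dots,\zeta_m]\otimes\Cl_{\bar m},
\end{equation}
where $\deg\zeta_i=1$ and $\Cl_{\bar m}$ has degree $0$.
\end{theorem}

\begin{proof}
Generators of $\cH(\cQ,k,\ve)$ which belong to different components supercommute. So this algebra is the direct sum over $\kappa$ of the tensor products of the algebras $\cH$ in \eqref{algebra}. By Theorem \ref{reduction} it suffices to show that, on a superspace $M$, a structure of an object of $\cP^l$ is the same thing as a structure of a nilpotent $\cH(\cQ,k,\ve)$-module.

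\emph{Local coordinates.} In each component of type $A$ choose one of the two cosets $\pm c+\Z$ and call its arrows positive. In types $B$ and $C$ the positive arrows are the $c>0$. For positive $c$ define a coordinate $y$ by $v=c+y$ near $c$ and by $v=-c-y$ near $-c$. Put $v=y$ near $0$.

Every vertex equals $\gamma^2-\frac14$ for a unique $\gamma$ of the form $c\pm\frac12$ with $c$ positive. Let $t$ be the coordinate on the line of vertices. Near this vertex define a coordinate $w$ by $t=(\gamma+w)^2-\frac14$ if $\gamma\neq0$, and by $t=w-\frac14$ if $\gamma=0$. Since $\rho_\pm=(v\pm\frac12)^2-\frac14$, the map $t=\rho_\pm(v)$ is given near any arrow $c$ by $w=w_c^\pm(y)$.

\emph{Even generators.} Let $\Lambda$ be a finite-dimensional commutative local algebra and let $F\in\Lambda[t]$ be monic. By the Weierstrass preparation theorem, the expansion of $F$ at a vertex $i$ is a unit of $\Lambda[[w]]$ times a unique monic polynomial $F_i(w)$ with nilpotent lower coefficients. Together with Hensel's lemma this gives the following statement.
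\begin{enumerate}
\item[$(*)$] The map $F\mapsto(F_i)_i$ is a bijection from monic polynomials of a given degree to families of such polynomials with that total degree. It is multiplicative and compatible with homomorphisms of $\Lambda$.
\end{enumerate}
Given commuting operators $A_1,\dots,A_k$ on $M$, put $\bar A(t)=t^kA(t^{-1})$. Let $1_\nu M$ be the generalized eigenspace on which $\bar A(t)$ has eigenvalue $\prod_{i\in\nu}(t-i)$, and let $\Lambda_\nu$ be the local algebra generated by the $A_j$ on it. Define $P_i(w)=\bar A_i(w)$ on $1_\nu M$. By $(*)$, to give the $A_j$ is the same as to give the decomposition $M=\bigoplus1_\nu M$ and commuting nilpotent operators $P_{i,r}1_\nu$.

\emph{Odd generators.} If $M$ is a $W^l$-module, the kernel of $\eta:\C[v]\to\End M$ is a non-zero ideal, because $\eta(vf)=-\frac12[A_1,\eta(f)]$. By the Chinese remainder theorem, a linear map which vanishes on a non-zero ideal is uniquely a finite sum $\eta(f)=\sum_c\eta_c(f_c)$. Here $f_c\in\C[y]$ is the expansion of $f$ at $c$, and each $\eta_c$ vanishes on some ideal $(y^N)$. Finitely many jets $f_c$ can be prescribed independently, and $(f^*)_c=\widetilde{f_{-c}}$. Hence the last two relations in \eqref{rel1} are equivalent to (H3), with
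\[
2z(f)=\sum_c[\eta_{-c}(1),\eta_c(f_c)].
\]

\emph{The remaining relations.} Relations \eqref{rel2} and \eqref{rel3} can be checked separately on each non-zero component
\[
1_\mu\eta_c1_\nu:\ \C[y]/(y^N)\longrightarrow\Hom(1_\nu M,1_\mu M).
\]
The local algebra $\Lambda_\mu\otimes\Lambda_\nu\otimes\C[y]/(y^N)$ acts on the space of such maps by left composition, right composition and multiplication of the argument. Let $\Lambda$ be its quotient by the annihilator of our component. Then \eqref{rel2} is the equality
\begin{equation}\label{monic}
\bar A^{\rm left}(t)\,(t-\rho_-)=\bar A^{\rm right}(t)\,(t-\rho_+)
\end{equation}
of monic polynomials in $\Lambda[t]$. The local factor of $t-\rho_\pm$ at $i$ is $L_{c,i}^\pm(w)$. So by $(*)$, equality \eqref{monic} is equivalent to \eqref{move} together with (H2).

The second relation in \eqref{rel3} says that $v^\ve\bar A^{\rm right}(\rho_-)=0$ in $\Lambda$. Substituting $t=\rho_-$ in \eqref{monic} gives $v\bar A^{\rm right}(\rho_-)=0$. Thus this relation is new only if $\ve=0$ and $c=0$. In that case it is equivalent to $P_0^{\rm right}(-y)=0$, which is (H4).

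\emph{Nilpotence.} If $M\in\cP^l$, the generators of positive degree preserve a composition series of $M$ and kill its one-dimensional factors. Moreover, almost all of them act by zero. So $M$ is nilpotent. Conversely, on a nilpotent module each $z(f)$ acts as a sum of elements of positive degree, so it is nilpotent.

By Proposition \ref{presentation}, the two structures determine each other. They generate the same algebra of operators on $M$, and both constructions commute with direct sums. Hence they have the same morphisms.
\end{proof}

\subsection{Equivalences between blocks}
We call $(m;\,2k_B+\ve;\,k_C;\,k_1,\dots,k_s)$ the \emph{type} of the block.

\begin{theorem}\label{types}
A block of $W^n$ and a block of $W^{n'}$ are equivalent if and only if they have the same type. In particular, equivalent blocks have $n=n'$.
\end{theorem}

\begin{proof}
The condition is sufficient by Theorem \ref{main}. We must recover the type from the category.

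Let $\mathcal G$ be the graph of simple objects up to parity, in which distinct objects are joined if they have a non-trivial extension. By Theorem \ref{ext}, $\mathcal G$ is the Cartesian product of graphs $\mathcal G_X$ over the components with $\kappa(X)>0$. The vertices of $\mathcal G_X$ are the sequences $j_1\le\dots\le j_{\kappa(X)}$, with entries in $\Z$ for type $A$ and in $\N$ for types $B$ and $C$. An edge changes one entry by $1$.

Call two edges related if they are opposite in a $4$-cycle, or if they share a vertex and lie in no common $4$-cycle. Since $\mathcal G$ is a subgraph of the grid $\Z^k$ and adjacent edges from different factors span a square, related edges belong to the same factor. Conversely, give an edge of the factor $X$ the label $(r,j)$ if it changes $j_r$ from $j$ to $j+1$. Edges with the same label are connected by chains of squares, obtained by moving the other entries. The path $j\to j+1\to j+2$ in the entry $j_r$ relates the labels $(r,j)$ and $(r,j+1)$. The path $(j,j)\to(j,j+1)\to(j+1,j+1)$ in the entries $j_r,j_{r+1}$ relates $(r+1,j)$ and $(r,j)$. So the classes of the generated equivalence relation are exactly the factors, and $\mathcal G$ determines the graphs $\mathcal G_X$.

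The largest vertex degree in $\mathcal G_X$ is $2\kappa(X)$, and $\mathcal G_X$ has a vertex of degree one exactly when $X$ is not of type $A$. We have therefore recovered $k$, the numbers $k_1,\dots,k_s$, and the unordered pair $\{k_B,k_C\}$.

Next let $h_\nu(r)$ be the largest length of a module with top $S_\nu$, of Loewy length at most $r$, all of whose composition factors are $S_\nu$ or $\Pi S_\nu$. Omit $\Cl_{\bar m}$ from \eqref{algebra}, and let $H_\nu$ be the quotient by all $1_\mu$ with $\mu\neq\nu$. If $\mathfrak m$ is its augmentation ideal, then $h_\nu(r)=\dim H_\nu/\mathfrak m^r$.

If $0\notin\nu$, then (H2) gives $\eta_0(yf)=0$, and for $\ve=0$ relation (H4) also gives $\eta_0(1)=0$. So $H_\nu$, with parity ignored, is a polynomial ring in $k+m+\ve$ variables.

If $0\in\nu$, the same polynomial ring is the quotient of $H_\nu$ by all $\eta_0(y^\ve f)$. We claim that $\eta_0(y^\ve)\neq0$ in $H_\nu$. For $\ve=0$ this is shown by the module $K_{\nu,0}$. For $\ve=1$ take $J\oplus\Pi J$ with $J=\C[y]/(y^2)$. Let $\eta_0(f)$ be multiplication by $f$ from $J$ to $\Pi J$, and zero on $\Pi J$. Let $P_0(w)$ act by $w^{\nu_0-1}(w+y)$ on $J$ and by $w^{\nu_0-1}(w-y)$ on $\Pi J$. Let the other generators of positive degree act by zero. Then (H1)--(H3) hold and $\eta_0(y)\neq0$.

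Since $\bigcap_r\mathfrak m^r=0$, the function $h_\nu$ is pointwise smallest exactly when $0\notin\nu$. This smallest function determines $k+m+\ve$. The factor of type $B$, if present, is the only one with an edge along which $h_\nu$ passes from the smallest function to another one. This separates $k_B$ from $k_C$. Finally, $m$ is odd if and only if $S_\nu\simeq\Pi S_\nu$, and $m+\ve$ together with the parity of $m$ determines both $m$ and $\ve$.
\end{proof}

\subsection{The conjecture of Poletaeva and Serganova}
The functor in \cite[Conjecture 4.15]{PS} is
\[
\Phi:\cP^l\to W^\chi\md,\qquad\Phi(M)=\Res(M\otimes V(\lambda)).
\]
If $V(\lambda)$ is allowed to deform, $\Phi$ is replaced by $\Res:\cD\to W^\chi\md$. The blocks of $\cP^l$ and $\cD$ are indexed by the same functions $\kappa$. By Lemma \ref{agree}, both functors preserve $\kappa$.

\begin{theorem}\label{phi}
\begin{enumerate}
\item If $m>0$, the categories $\cP^l$ and $W^\chi\md$ are not equivalent.
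\item The functor $\Res$ is an equivalence on the block $\kappa$ if and only if $\kappa$ vanishes on the components containing the arrows $\lambda_1,\dots,\lambda_m$.
\item If the condition in (2) fails, then $\Phi$ takes some indecomposable $(1|1)$-dimensional module in the block $\kappa$ to a semisimple module. In particular, $\Phi$ is not full.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{ext}, $\dim\Ext^1(S,S)$ equals $k$ for every simple $S\in\cP^l$, and is at least $k+m$ for every simple $S\in W^\chi\md$. This proves (1).

Let $F=\Psi^{-1}\circ\Res$. It is an exact endofunctor of $\cD$, equal to the identity on $\cD^0$. We claim that
\begin{equation}\label{criterion}
F(K_{\nu,c}\otimes V(\lambda))\in\cD^0\quad\Longleftrightarrow\quad\prod_{i=1}^m(c+\lambda_i)=0 .
\end{equation}
In $W^l\otimes W^m$ we have
\[
\phi_0=\phi_0\otimes1+1\otimes\phi_0,\qquad A_1=A_1\otimes1+1\otimes A_1+z_0\otimes z_0-\phi_0\otimes\phi_0.
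\]
On $K_{\nu,c}$ we have $\phi_1=c\phi_0$, $\phi_0^2=0$ and $\phi_0\neq0$. Applying $-\frac12\ad A_1$ repeatedly, we find that $\eta(f)$ acts on $K_{\nu,c}\otimes V(\lambda)$ as $1\otimes\eta(f)+\ell(f)\,\phi_0\otimes1$, where
\[
\ell(1)=1,\qquad\ell(vf)=c\,\ell(f)+\chi(z(f)).
\]
It follows that $z(f)$ acts by the scalar $\chi(z(f))$, and that
\[
\ell(f)=f(c)+\chi\Big(z\Big(\frac{f(v)-f(c)}{v-c}\Big)\Big).
\]
Let $E_\lambda$ and $\mathbf z_\lambda$ be the polynomial and the rational function of Lemma \ref{series} for $W^m$, specialized at $x_i=\lambda_i$. Then $\eta(E_\lambda)$ kills $V(\lambda)$. The Cayley--Hamilton identity and Lemma \ref{series} give, as polynomials in $c$,
\[
\ell(E_\lambda)=E_\lambda(c)\big(1+\mathbf z_\lambda(c)\big)=\prod_i(c+\lambda_i).
\]
So $E_m(T)\phi_0$ acts on the restricted module as $\prod_i(c+\lambda_i)\,\phi_0\otimes1$. Now \eqref{criterion} follows from Theorem \ref{split}(2).

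Suppose that the condition in (2) fails. Then the block contains some $K_{\nu,c}$ with $c=-\lambda_i\neq0$. Its composition factors have different multisets, and such simple objects have no extensions in $\cD^0$. Hence $F(K_{\nu,c}\otimes V(\lambda))$ splits, whereas $K_{\nu,c}\otimes V(\lambda)$ does not. This proves (3) and the necessity in (2).

Suppose that the condition holds, and let $S,S'$ be simple objects of the block. By the proof of Theorem \ref{ext}, the extensions lying in $\cD^0$ form a subspace of $\Ext^1(S,S')$ of codimension at most one. If the codimension is one, a complement is spanned by some $K_{\nu,c}\otimes V(\lambda)$, up to parity. By \eqref{criterion}, $F$ is injective on $\Ext^1(S,S')$. Induction on length and the five lemma show that $F$ is bijective on $\Hom$ and injective on $\Ext^1$ for all objects of the block.

Each simple object has extensions with only finitely many others, and these spaces are finite-dimensional. So among the objects of Loewy length at most $r$, each simple $S$ has a projective cover $P$. The object $F(P)$ has top $S$, Loewy length at most $r$, and the same length as $P$. Hence $F(P)\simeq P$. Every object is the cokernel of a morphism between finite sums of such covers for some $r$. Since $F$ is full and exact, it is essentially surjective.
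\end{proof}

\begin{example}
Let $n=3$ and $\lambda=(s)$ with $s\neq0$. The simple $U(\h)$-module $V(s,-s)$ is indecomposable over $W^2$. On $V(s,-s)\otimes V(s)$ the element
\[
\phi_1=(x_2+x_3)\xi_1+(x_3-x_1)\xi_2-(x_1+x_2)\xi_3
\]
acts by zero. So $A_1$ is an endomorphism of this $W^3$-module. It has the distinct eigenvalues $-s^2\pm s$, and the module splits.
\end{example}

\section{Blocks of the super Yangian of type \texorpdfstring{$Q(1)$}{Q(1)}}

We use the following facts about $Y=YQ(1)$ from \cite[Section 5]{PS}. The algebra $Y$ is generated by $T^{(1)}_{1,-1}$ and the $T_{1,1}^{(2j)}$. There are homomorphisms $Y\to W^n$ taking these elements to $\phi_0$ and $A_j$, and the intersection of their kernels is zero. Up to parity, the simple $Y$-modules are the pairwise distinct modules $S_{\lambda,f}=V(\lambda)\otimes\Gamma_f$, where $\lambda$ is a core and $f\in1+\tau\C[[\tau]]$. Here $T^{(1)}_{1,-1}$ acts as $\phi_0$ does on $V(\lambda)$, and $\sum_jT_{1,1}^{(2j)}\tau^j$ acts as $f(\tau)A(\tau)$.

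Nazarov \cite{N} proved that an associated graded algebra of $Y$ is an enveloping algebra. We observe that the algebra $Y$ itself is one. The logarithm in the proof is a standard device for Yangians, see \cite{Le}. Put $\mathfrak a=v\C[v^2]$.

\begin{proposition}\label{Y}
\begin{enumerate}
\item $Y\simeq\mathcal Y$. This is the enveloping algebra of the Lie superalgebra spanned by even elements $h(g)$, $g\in\mathfrak a$, even elements $z(f)=z(f^*)$ and odd elements $\eta(f)$, whose only non-zero brackets are
\[
[h(g),\eta(f)]=\eta(gf),\qquad[\eta(f_1),\eta(f_2)]=2z(f_1^*f_2).
\]
\item Theorem \ref{split} holds with both $W^n$ and $W^l$ replaced by $Y$. Thus $Y[D_m^{-1}]\simeq Y\otimes\mathbf C_m$ for every $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Define $A_j=T_{1,1}^{(2j)}$, $\eta(f)=f(-\frac12\ad A_1)T_{1,-1}^{(1)}$ and $z(f)=\frac12[\eta(1),\eta(f)]$ in $Y$. These elements satisfy \eqref{rel1} and \eqref{rel2}, because their images in every $W^n$ do. The resulting surjection $\mathcal Y\to Y$ is injective by Proposition \ref{presentation}.

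Write $\log A(\tau)=-\sum_jh_j\tau^j/j$. Relation \eqref{rel2} says that conjugation by $A(\tau)$ multiplies the argument of $\eta$ by $(1-\tau\rho_+)/(1-\tau\rho_-)$. This is equivalent to $[h_j,\eta(f)]=\eta((\rho_+^j-\rho_-^j)f)$. The polynomial $\rho_+^j-\rho_-^j$ is odd of degree $2j-1$, so these polynomials form a basis of $\mathfrak a$. This proves (1).

By the last assertion of Proposition \ref{presentation}, we have embeddings
\[
Y[D_m^{-1}]\subset\prod_{n>m}W^n[D_m^{-1}],\qquad Y\otimes\mathbf C_m\subset\prod_{n>m}W^{n-m}\otimes\mathbf C_m .
\]
Theorem \ref{split} identifies the two products. Formulas \eqref{coupling}, \eqref{factor} and $\phi''=E_m(T)\phi_0$ express the generators of each side through those of the other, in a way that does not depend on $n$. Hence the two subalgebras coincide, and properties (1)--(3) of Theorem \ref{split} carry over.
\end{proof}

Let $\Omega$ be the subgroup of $1+\tau\C[[\tau]]$ generated by the series
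\[
\theta_c=\frac{1-c(c+1)\tau}{1-c(c-1)\tau},\qquad c\in\C .
\]

\begin{theorem}\label{yangian}
Let $\lambda$ be a core of length $m$.
\begin{enumerate}
\item Let $m$ be even. Then $\Ext^1(S_{\lambda,f},S_{\lambda,g})$ is $\tau\C[[\tau]]\oplus\C^m$ if $g=f$, and is zero otherwise. The space $\Ext^1(S_{\lambda,f},\Pi S_{\lambda,g})$ is $\C$ if $g=\theta_cf$ for some $c\in\C$, and is zero otherwise. For odd $m$, $\Ext^1(S_{\lambda,f},S_{\lambda,g})$ is the direct sum of these two spaces.
\item The modules $S_{\lambda,f}$ and $S_{\lambda',g}$ lie in the same block if and only if $\lambda'=\lambda$ and $g\in\Omega f$.
\item Let $\mathcal B$ be the block of the trivial module. The block of $S_{\lambda,f}$ is equivalent to $\mathcal B$ for even $m$. For odd $m$ it is equivalent to the category of $Y\otimes\Cl_1$-modules whose restriction to $Y$ lies in $\mathcal B$. Thus $YQ(1)$ has exactly two blocks up to equivalence.
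\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{Y}(2), Theorem \ref{reduction} holds for $Y$ with the same proof, and $S_{\lambda,f}=\Psi(\Gamma_f\otimes V(\lambda))$. The computation in Theorem \ref{ext}, now without the relations \eqref{rel3}, gives (1). Different cores give different central characters, so (2) follows.

The map which multiplies $A(\tau)$ by $f(\tau)$ and fixes $\eta$ and $z$ is an automorphism of $\mathcal Y$. So the block of $S_{\lambda,f}$ is equivalent to the category of objects of $\mathcal B$ with $m$ commuting nilpotent endomorphisms and a compatible action of $\Cl_{\bar m}$. We show that the $m$ endomorphisms can be absorbed.

Let $\mathfrak a_0^*\subset\mathfrak a^*$ consist of the functionals which vanish on $\mathfrak a\cap I$ for some non-zero ideal $I\subset\C[v]$. If we identify $\mathfrak a^*$ with the space of formal power series, these are the rational series. So we can choose an infinite family $(e_\alpha)_{\alpha\in\Sigma}$ which is a basis of a complement to $\mathfrak a_0^*$.

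On a $Y$-module $M$, the map $h$ is an element of $\mathfrak a^*\otimes\End M$. Write
\[
h=h'+\sum_{\alpha}e_\alpha\otimes h_\alpha,\qquad h'\in\mathfrak a_0^*\otimes\End M,
\]
where almost all $h_\alpha$ vanish. The operators $h'(g)$ and $h_\alpha$ span the same space as the $h(g)$, so they commute. As $\eta$ vanishes on a non-zero ideal, for each polynomial $f_1$ the map $g\mapsto\eta(gf_1)$ lies in $\mathfrak a_0^*\otimes\End M$. Therefore the relation $[h(g),\eta(f_1)]=\eta(gf_1)$ is equivalent to the same relation for $h'$ together with $[h_\alpha,\eta(f_1)]=0$.

Thus a $Y$-module is the same as a $Y$-module $M'$ on which $h$ lies in $\mathfrak a_0^*\otimes\End M'$, together with commuting endomorphisms $h_\alpha$, $\alpha\in\Sigma$, almost all zero. The character of $\mathfrak a$ given by $\theta_c$ is evaluation at $c$, which lies in $\mathfrak a_0^*$. Hence $M\in\mathcal B$ if and only if $M'\in\mathcal B$ and all $h_\alpha$ are nilpotent. A bijection $\Sigma\sqcup\{1,\dots,m\}\to\Sigma$ now absorbs the $m$ additional endomorphisms, compatibly with $\Pi$ and with the action of $\Cl_{\bar m}$.

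Finally, the two categories in (3) are not equivalent, since $\Pi$ fixes the isomorphism classes of simple objects in the second and not in the first.
\end{proof}

\medskip
\noindent\emph{Keywords:} finite $W$-algebra, queer Lie superalgebra, Yangian, block.

\end{document}
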